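\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Traces of monotone Sobolev functions]{An elementary proof of sharp
exponential integrability for traces of monotone Sobolev functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, in all dimensions, of the sharp exponential trace
inequality of Pankka, Poggi-Corradini and Rajala. The sharp exponent comes
from the divergence theorem and the total mass of the Poisson kernel. No
capacity estimate is used, and the one-dimensional inequality of Moser that
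we need is proved in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

The model for the inequality studied in this note is a theorem about analytic
functions in the unit disk $\D$.

\begin{theoremA}[Chang--Marshall (1985), \cite{CM}]
The integrals
\[
\int_0^{2\pi}\exp\left(|f(e^{i\theta})|^2\right)\dd\theta
\]
are uniformly bounded over all analytic $f$ in $\D$ with $f(0)=0$ and
$\int_\D|f'|^2\dd A\le\pi$, boundary values being taken radially.
\end{theoremA}

Marshall \cite{Mar} reproved Theorem A by reducing it to a one-dimensional
inequality of Moser \cite{Mos}. Along similar lines, Pankka, Poggi-Corradini
and Rajala \cite{PPR} obtained its analogue for monotone Sobolev functions in
$\R^n$, which is Theorem \ref{thm:main} below. Their argument uses the modulus
of path families, Fuglede's theorem, the coarea formula for Sobolev functions,
a capacity estimate based on spherical symmetrization \cite{GehS,PR}, and
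finally Moser's inequality.

A second route to inequalities of this kind is that of Adams \cite{Ada}, which
passes through O'Neil's convolution inequality and the Adams--Garsia lemma.
Cianchi \cite{Cia} proved sharp trace inequalities for general Sobolev
functions by related rearrangement methods, and Fontana and Morpurgo \cite{FM}
extended Adams' method to integral operators between measure spaces. Li and Lu
\cite{LiLu} used the divergence theorem to deduce a trace inequality from a
sharp interior one, for exponents below the critical value. Recently Frank and
Ivanisvili \cite{FI} found a very short proof of Theorem A, with the best
constant. It applies the planar isoperimetric inequality to a curve built from
the analytic function.

Here we prove the theorem of \cite{PPR}, at the critical exponent and for
every $n\ge2$, with none of these tools. What we take for granted is the
divergence theorem, the Poisson formula, basic integration theory, and
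Morrey's inequality on a sphere with an unspecified constant, which is also
used in \cite{PPR}.

\section{Main results}

Let $n\ge2$ and $n'=n/(n-1)$. We write $B^n(r)$ and $S^{n-1}(r)$ for the ball
and the sphere of radius $r$ about the origin, and omit $r$ when it is $1$.
Surface measure on $S^{n-1}$ is $\sigma$, and $\omega=\sigma(S^{n-1})$. The
norm $\norm{\cdot}_p$ is taken over $B^n$ or over $S^{n-1}$, according to
where the function lives. Positive constants $c$ and $C$ depend only on $n$.

A continuous function $u\colon B^n\to\R$ is \emph{monotone} if
$\osc_{\bar B}u=\osc_{\partial B}u$ whenever $B$ is a ball with
$\bar B\subset B^n$; here $\osc_Ku=\max_Ku-\min_Ku$. For $u\in W^{1,n}(B^n)$,
the trace $\tilde u(y)=\lim_{r\to1}u(ry)$ is defined for $\sigma$-a.e.\ $y$.

\begin{theorem}[\cite{PPR}]\label{thm:main}
Let $\alpha=(n-1)(\omega/2)^{1/(n-1)}$. Every non-constant continuous monotone
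$u\in W^{1,n}(B^n)$ with $u(0)=0$ satisfies
\[
\int_{S^{n-1}}\exp\left(\alpha\,
\bigl(|\tilde u|/\norm{\nabla u}_n\bigr)^{n'}\right)\dd\sigma\le C.
\]
\end{theorem}

As in \cite{Ada}, we begin by bounding $|u(y)|$ by a potential of
$|\nabla u|$. We then cut the potential along the spheres $S^{n-1}(r)$. The
$n'$-th power of its kernel is a multiple of the Poisson kernel, so H\"older's
inequality gives an explicit bound for the contribution of each sphere. A
given point $y$ receives only a fraction of this bound. The integral $L(y)$ of
these fractions has an exponential tail, and $|u(y)|$ is at most a concave
function of $L(y)$. For concave functions Moser's inequality is easy. The tail
estimate comes from a non-sharp $L^n\to L^{2n}$ bound; non-sharp
$L^p\to L^q$ bounds play a similar role in \cite{Cia,FM}.

The exponent $\alpha$ cannot be increased. For completeness we check this in
Section \ref{sec:sharp}, with the examples of \cite{PPR}. They are
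\emph{$n$-harmonic}, that is, they solve $\Div(|\nabla u|^{n-2}\nabla u)=0$,
and so they are monotone by the maximum principle.

\begin{theorem}[\cite{PPR}]\label{thm:sharp}
There are $n$-harmonic functions $u_i\in W^{1,n}(B^n)$ with $u_i(0)=0$ and
$\norm{\nabla u_i}_n=1$ such that, for every $\beta>\alpha$,
\[
\lim_{i\to\infty}\int_{S^{n-1}}\exp\left(\beta|\tilde u_i|^{n'}\right)
\dd\sigma=\infty.
\]
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}

Divide $u$ by $\norm{\nabla u}_n$. The dilates $u(\rho x)$, $0<\rho<1$, are
monotone and have $n$-energy at most $1$. By Fatou's lemma it is therefore
enough to bound $\int_{S^{n-1}}\exp(\alpha|u|^{n'})\dd\sigma$ when $u$ is
continuous, monotone and of class $W^{1,n}$ near $\bar B^n$, with $u(0)=0$ and
$\norm{\nabla u}_n\le1$. We fix such a $u$ and a Borel representative of
$\nabla u$.

For $0<r<1$ and $\xi\in S^{n-1}$ put $f_r(\xi)=r|\nabla u(r\xi)|$ and
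$N(r)=\norm{f_r}_n$. In polar coordinates,
\begin{equation}\label{eq:energy}
\int_0^1N(r)^n\dd r=\int_{B^n}|x|\,|\nabla u|^n\dd x\le1.
\end{equation}
For $f\ge0$ on $S^{n-1}$ and $y\in S^{n-1}$ let
\[
T_rf(y)=\int_{S^{n-1}}\frac{f(\xi)}{|r\xi-y|^{n-1}}\dd\sigma(\xi).
\]
Since $|r\xi-y|=|\xi-ry|$, the Poisson formula for an affine function $h$
reads
\begin{equation}\label{eq:poisson}
\int_{S^{n-1}}\frac{h(\xi)}{|r\xi-y|^n}\dd\sigma(\xi)
=\frac{\omega\,h(ry)}{1-r^2}.
\end{equation}

\begin{lemma}\label{lem:pointwise}
For every $y\in S^{n-1}$,
\[
|u(y)|\le\int_0^1\left(\frac2\omega\,T_rf_r(y)+CN(r)\right)\dd r.
\]
\end{lemma}

\begin{proof}
Consider the smooth vector field in $B^n$ given by
\[
W(x)=\frac{(1+|x|^2)y-2(x\cdot y)x}{|x-y|^n}
=\frac{y}{|x-y|^{n-2}}+2(x\cdot y)\frac{y-x}{|x-y|^n}.
\]
The first numerator, a standard infinitesimal M\"obius motion of the ball, has
squared length $(1+|x|^2)^2-4(x\cdot y)^2=|x-y|^2|x+y|^2$. In the second
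expression, $(y-x)/|x-y|^n$ is divergence free. Hence
\[
|W|\le\frac2{|x-y|^{n-1}},\qquad
\Div W=\frac{n(1-x\cdot y)}{|x-y|^n}\ge0.
\]
Taking $h(\xi)=1-r\xi\cdot y$ in \eqref{eq:poisson}, we find that
$\int_{S^{n-1}}(\Div W)(r\xi)\dd\sigma(\xi)=n\omega$.

The outward flux of $uW$ through $S^{n-1}(r)$ is
\[
r^{n-1}\int_{S^{n-1}}u(r\xi)\,(\xi\cdot y)\,
\frac{1-r^2}{|r\xi-y|^n}\dd\sigma(\xi).
\]
It tends to $\omega u(y)$ as $r\to1$, because the Poisson kernel is an
approximate identity and $u$ is continuous on $\bar B^n$. By the divergence
theorem, which applies after mollifying $u$, the flux equals
$\int_{B^n(r)}(\nabla u\cdot W+u\Div W)\dd x$. Using polar coordinates and
$r^{n-1}\le r\le1$, we obtain
\[
\omega|u(y)|\le\int_0^1\Bigl(2\,T_rf_r(y)
+n\omega\max_{S^{n-1}(r)}|u|\Bigr)\dd r.
\]

Since $n>\dim S^{n-1}$, Morrey's inequality states that
$\osc_{S^{n-1}}v\le C\norm{\nabla v}_n$ for continuous
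$v\in W^{1,n}(S^{n-1})$; see \cite[Lemma 1]{GehR}. For a.e.\ $r$ it applies to
$v(\xi)=u(r\xi)$, whose tangential gradient has length at most $f_r$. As in
\cite{PPR}, we combine it with $u(0)=0$ and monotonicity:
\[
\max_{S^{n-1}(r)}|u|\le\osc_{\bar B^n(r)}u=\osc_{S^{n-1}(r)}u\le CN(r).
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sphere}
For $0<r<1$ and $0\le f\in L^n(S^{n-1})$,
\[
T_rf\le\Bigl(\frac{\omega}{1-r^2}\Bigr)^{1/n'}\norm f_n,\qquad
\norm{T_rf}_{2n}\le C(1-r)^{-1/(2n')}\norm f_n.
\]
\end{lemma}

\begin{proof}
The first bound is H\"older's inequality together with \eqref{eq:poisson} for
$h=1$. The second is a case of Young's inequality, whose proof we recall. Put
$K=|r\xi-y|^{1-n}$ and $q=2n/(2n-1)$. The integral $A$ of $K^q$ in either
variable does not depend on the other. Since $3|r\xi-y|\ge1-r+|\xi-y|$ and
$q>1$,
\[
A\le C\int_0^\infty\frac{s^{n-2}\dd s}{(1-r+s)^{(n-1)q}}
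\le C(1-r)^{-(n-1)/(2n-1)}.
\]
Apply H\"older's inequality in $\xi$ to
$fK=(f^nK^q)^{1/(2n)}(f^n)^{1/(2n)}(K^q)^{1/n'}$, raise to the power $2n$, and
integrate in $y$. This gives
\[
\norm{T_rf}_{2n}^{2n}\le A^{2n-1}\norm f_n^{2n}
\le C(1-r)^{1-n}\norm f_n^{2n}.\qedhere
\]
\end{proof}

The next lemma is Moser's inequality \cite{Mos} for a nonincreasing
derivative. Other proofs and extensions are in \cite{Jod,Lec,Ada,Mar,LiSun}.
Like Moser and Adams, we use the fact that energy spent after time $t$
improves H\"older's inequality on $(0,t)$. Because $g$ is nonincreasing, a
single splitting of the half-line suffices.

\begin{lemma}\label{lem:moser}
Let $g\ge0$ be nonincreasing on $(0,\infty)$ with $\int_0^\infty g^n\le1$, and
let $F(t)=(\int_0^tg)^{n'}$. Then $0\le F'\le2$ a.e., and
\[
\int_0^\infty e^{F(t)-t}\dd t\le C.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality,
\begin{equation}\label{eq:holder}
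F(t)\le t\Bigl(1-\int_t^\infty g^n\Bigr)^{1/(n-1)}
\le t-\frac t{n-1}\int_t^\infty g^n.
\end{equation}
In particular $F(t)\le t$, so $F'=n'F^{1/n}g\le2(tg^n)^{1/n}$ a.e. This is at
most $2$, as $tg(t)^n\le\int_0^tg^n\le1$. Let
\[
\tau=\sup\{t>0:\ tg(t)^n\ge4^{-n}\},
\]
with $\tau=0$ if the set is empty. It is finite, because
$tg(t)^n\le2\int_{t/2}^tg^n\to0$ as $t\to\infty$.

On $(\tau,\infty)$ we have $F'\le1/2$ a.e., and hence
$F(t)-t\le-(t-\tau)/2$. On $(0,\tau)$ we have $g^n\ge4^{-n}/\tau$, since $g$
is nonincreasing, and \eqref{eq:holder} gives
\[
F(t)-t\le-\frac{4^{-n}}{n-1}\,\frac{t(\tau-t)}\tau\le-c\min\{t,\tau-t\}.
\]
Thus the integral is at most $2+2/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The value of $\alpha$ is such that
$\alpha^{1/n'}(2/\omega)\,\omega^{1/n'}=(2n-2)^{1/n'}$. Let $G_r(y)$ be
$\alpha^{1/n'}$ times the integrand in Lemma \ref{lem:pointwise}. By Lemma
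\ref{lem:sphere},
\begin{equation}\label{eq:G}
0\le G_r\le k(r)N(r),\qquad \norm{G_r}_{2n}\le C(1-r)^{-1/(2n')}N(r),
\end{equation}
where, for a constant $a=a(n)>0$,
\[
k(r)=\Bigl(\frac{2n-2}{1-r^2}\Bigr)^{1/n'}+a\ge(1-r)^{-1/n'}.
\]
We replace $r\in(0,1)$ by the variable $t=\int_0^rk^{n'}$, which runs over
$(0,\infty)$. The mean value theorem gives
$k(r)^{n'}\le(2n-2)/(1-r^2)+C(1-r)^{-1/n}$, and the last term is integrable.
Therefore
\begin{equation}\label{eq:time}
t\le(n-1)\log\frac1{1-r}+C.
\end{equation}
Define
\[
g(t)=N(r)k(r)^{1-n'},\qquad \phi_t(y)=\frac{G_r(y)}{k(r)N(r)},
\]
where both are taken to be $0$ if $N(r)$ is $0$ or $\infty$. Then
$g^n\dd t=N^n\dd r$ and $g\phi_t\dd t=G_r\dd r$. So \eqref{eq:energy} and
Lemma \ref{lem:pointwise} become
\[
\int_0^\infty g^n\dd t\le1,\qquad
\alpha^{1/n'}|u(y)|\le\int_0^\infty g(t)\phi_t(y)\dd t,
\]
while \eqref{eq:G} and \eqref{eq:time} give
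\[
0\le\phi_t\le1,\qquad
\norm{\phi_t}_{2n}\le C(1-r)^{(n-1)/(2n)}\le Ce^{-t/(2n)}.
\]

Set $L(y)=\int_0^\infty\phi_t(y)\dd t$. If $s\ge0$ and $L(y)>s+1$, then
$\int_s^\infty\phi_t(y)\dd t>1$. The inequalities of Chebyshev and Minkowski
yield
\[
\sigma(\{L>s+1\})\le\Bigl(\int_s^\infty\norm{\phi_t}_{2n}\dd t\Bigr)^{2n}
\le Ce^{-s}.
\]
As $\sigma$ is finite, it follows that $\sigma(\{L>t\})\le Ce^{-t}$ for all
$t>0$.

Let $g^*$ be the nonincreasing function on $(0,\infty)$ with the same
distribution as $g$, and let $F(t)=(\int_0^tg^*)^{n'}$. Since
$0\le\phi_t\le1$,
\begin{align*}
\int_0^\infty g(t)\phi_t(y)\dd t
&=\int_0^\infty\int_{\{g>s\}}\phi_t(y)\dd t\dd s\\
&\le\int_0^\infty\min\bigl\{L(y),|\{g>s\}|\bigr\}\dd s=\int_0^{L(y)}g^*.
\end{align*}
(This is the bathtub principle, cf.\ \cite[Theorem 1.14]{LL}.) Hence
$\alpha|u|^{n'}\le F(L)$ a.e.\ on $S^{n-1}$. By Fubini's theorem and Lemma
\ref{lem:moser}, applied to $g^*$,
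\begin{align*}
\int_{S^{n-1}}\exp\bigl(\alpha|u|^{n'}\bigr)\dd\sigma
&\le\omega+\int_0^\infty F'(t)e^{F(t)}\sigma(\{L>t\})\dd t\\
&\le\omega+C\int_0^\infty e^{F(t)-t}\dd t\le C.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

For $i\ge3$ let $p_i=(1+1/i)e_n$ and
\[
v_i(x)=\log\frac{|p_i|}{|x-p_i|},\qquad u_i=\frac{v_i}{\norm{\nabla v_i}_n}.
\]
These functions vanish at the origin. They are $n$-harmonic in $B^n$, since
$(x-p_i)/|x-p_i|^n$ is divergence free. The ball $B^n$ lies in one half of the
annulus $1/i<|x-p_i|<3$, so $\norm{\nabla v_i}_n^n\le(\omega/2)\log(3i)$.

The cap $\{y\in S^{n-1}:|y-e_n|<1/i\}$ has measure at least $c\,i^{1-n}$. On
it $v_i\ge\log(i/2)$, and thus
\[
u_i^{n'}\ge\frac{(\log(i/2))^{n'}}{((\omega/2)\log(3i))^{1/(n-1)}}
=\Bigl(\frac{n-1}\alpha+o(1)\Bigr)\log i.
\]
The integral in Theorem \ref{thm:sharp} is therefore at least
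$c\,i^{(n-1)(\beta/\alpha-1)+o(1)}$, which tends to infinity when
$\beta>\alpha$. \qed

\begin{thebibliography}{99}

\bibitem{Ada}
D.~R. Adams, A sharp inequality of J.~Moser for higher order derivatives,
\emph{Ann. of Math. (2)} 128 (1988), 385--398.

\bibitem{CM}
S.-Y.~A. Chang and D.~E. Marshall, On a sharp inequality concerning the
Dirichlet integral, \emph{Amer. J. Math.} 107 (1985), 1015--1033.

\bibitem{Cia}
A.~Cianchi, Moser--Trudinger trace inequalities, \emph{Adv. Math.} 217 (2008),
2005--2044.

\bibitem{FM}
L.~Fontana and C.~Morpurgo, Adams inequalities on measure spaces,
\emph{Adv. Math.} 226 (2011), 5066--5119; arXiv:0906.5103.

\bibitem{FI}
R.~L. Frank and P.~Ivanisvili, The sharp constant in the Chang--Marshall
inequality, arXiv:2610.15378 (2026).

\bibitem{GehS}
F.~W. Gehring, Symmetrization of rings in space, \emph{Trans. Amer. Math.
Soc.} 101 (1961), 499--519.

\bibitem{GehR}
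F.~W. Gehring, Rings and quasiconformal mappings in space, \emph{Trans. Amer.
Math. Soc.} 103 (1962), 353--393.

\bibitem{Jod}
M.~Jodeit, Jr., An inequality for the indefinite integral of a function in
$L^q$, \emph{Studia Math.} 44 (1972), 545--554.

\bibitem{Lec}
M.~A. Leckband, An integral inequality with applications, \emph{Trans. Amer.
Math. Soc.} 283 (1984), 157--168.

\bibitem{LiLu}
J.~Li and G.~Lu, The Chang--Marshall trace inequality for Sobolev functions in
domains in higher dimensional space $\R^n$, arXiv:2108.06792 (2021).

\bibitem{LiSun}
J.~Li and W.~Sun, A dual variational principle for the Moser--Trudinger
inequality: existence, uniqueness and stability of extremals,
arXiv:2610.25375 (2026).

\bibitem{LL}
E.~H. Lieb and M.~Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc.,
Providence, RI, 2001.

\bibitem{Mar}
D.~E. Marshall, A new proof of a sharp inequality concerning the Dirichlet
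integral, \emph{Ark. Mat.} 27 (1989), 131--137.

\bibitem{Mos}
J.~Moser, A sharp form of an inequality by N.~Trudinger, \emph{Indiana Univ.
Math. J.} 20 (1970/71), 1077--1092.

\bibitem{PPR}
P.~Pankka, P.~Poggi-Corradini and K.~Rajala, Sharp exponential integrability
for traces of monotone Sobolev functions, arXiv:math/0702332 (2007).

\bibitem{PR}
P.~Poggi-Corradini and K.~Rajala, An egg-yolk principle and exponential
integrability for quasiregular mappings, arXiv:math/0607319 (2006).

\end{thebibliography}

\end{document}
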